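\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{The limits of reluctant and amplified synchrony breaking\\ in networks and hypernetworks}
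\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a network loses synchrony in a steady state bifurcation, two nodes can separate like an unusually high or an unusually low power of the parameter. We bound these powers for every generic bifurcation from a synchronous state, in every hypernetwork with $n$ scalar nodes, with no assumption on the architecture or on the critical eigenvalue. Up to a factor of at most $n$, the highest order of separation is $2^{n-2}$ for dyadic networks and $k^{n-2}$ for hypernetworks of order $k\ge 7$. For the remaining $k$ it lies between $k^{n-2}$ and $n(k+1)^{n-2}$. In contrast, the number of steady states, their growth rate, and their order of tangency to robust synchrony spaces obey nearly optimal bounds that do not depend on $k$.
\end{abstract}

\section{Introduction}

Network structure changes which bifurcations are typical. In a coupled cell network \cite{GST,GSbook}, the architecture can force eigenvalues to be multiple and nonlinear terms to vanish, so that generic branches of steady states have anomalous asymptotics in the bifurcation parameter $\la$. In a feedforward chain, for instance, successive nodes grow like $\la,\la^{1/2},\la^{1/4},\dots$, which is known as \emph{amplification} \cite{RS,amplified}.

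The opposite anomaly was studied by von der Gracht, Nijholt and Rink \cite{reluctant}, for networks with higher order interactions, or \emph{hypernetworks} \cite{hyper}. They showed that in their augmented hypernetworks two nodes generically separate like $\la^p$ for a large exponent $p$, and called this \emph{reluctant synchrony breaking}. Iterating their construction raises $p$ by two for every three nodes added. They also exhibited a classical (dyadic) network with $p=2$. They asked what causes reluctance in dyadic networks and how to design it there. Their results suggest that higher order interactions make a real difference, but to establish this one needs to know what dyadic networks \emph{cannot} do.

In this paper we determine how reluctant a network can be. Let $R(n,k)$ be the supremum of the exponents $p$ that occur robustly in hypernetworks with $n\geq3$ scalar nodes and hyperedges of order at most $k$. Thus $k=1$ is the dyadic case. We prove that
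\begin{equation}\label{eq:intro}
\begin{aligned}
2^{n-2}&\le R(n,1)\le n\,2^{n-2},\\
k^{n-2}&\le R(n,k)\le n\,(k+1)^{n-2} &&\text{for } 2\le k\le 6,\\
k^{n-2}&\le R(n,k)\le n\,k^{n-2} &&\text{for } k\ge 7 .
\end{aligned}
\end{equation}
So dyadic networks can be exponentially reluctant, and interactions of order three or more achieve exponentially more than any dyadic network of the same size.

The upper bounds are part of our main result, Theorem~\ref{thr:main}. It applies to all steady states near a generic bifurcation point, whatever the dimension or Jordan structure of the critical eigenspace. It also says that there are at most $2^n$ such steady states for each $\la$, that they have size $O(|\la|^{1/2^n})$, and that their order of tangency to a robust synchrony space of dimension $m$ is at most $n2^{m-1}$. These three bounds do not involve $k$, and dyadic networks attain or nearly attain them. In this sense higher order interactions can slow synchrony breaking down, but cannot speed it up.

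To our knowledge, explicit bounds of this kind were previously available only for special classes. Stewart and Golubitsky \cite{SG} bounded the degree of determinacy at a simple real eigenvalue of a regular network. Branches have been computed in feedforward networks \cite{RS,amplified} and in small networks \cite{NRS,ADS}. Existence results for regular networks are given in \cite{Soares}, and generic critical eigenspaces are described in \cite{Schwenker}. For equivariant systems there is a general determinacy theory \cite{Field}. Our proof uses two known ideas in quantitative form. The first is that the equations are overdetermined on a synchrony space that is not robust, see \cite{Stewart}. The second is that polynomial response functions detect such spaces \cite{hyper}. The chains of powers in our examples resemble the extremal examples for effective \L{}ojasiewicz inequalities, see \cite{Kollar}. Those inequalities do not give \eqref{eq:intro}, because our response functions are not polynomials of bounded degree.

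{\it Structure of the article.} In Section~\ref{sec:first} we study a dyadic network in which two nodes separate at order $2^{n-2}$. Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:main} we state and prove the main theorem. Section~\ref{sec:more} gives the remaining extremal examples, and a dyadic design for any prescribed integer order. We close with a discussion in Section~\ref{sec:discussion}.

\section{A first example}\label{sec:first}

Consider a feedforward chain of $n\ge3$ identical nodes, in which the most downstream node $0$ reports back to all nodes:
\begin{equation}\label{eq:chain}
\begin{aligned}
\dot x_j&=G(x_j,x_{j+1},x_0;\la), \qquad j=0,\dots,n-2,\\
\dot x_{n-1}&=G(x_{n-1},x_{n-1},x_0;\la).
\end{aligned}
\end{equation}
For $n=3$ this is the reluctant dyadic network in \cite[Section 5]{reluctant}, whose analysis there rests on \cite{NRS}. Let $G(X_0,X_1,X_2;\la)$ be smooth and zero at the origin, and let $A,B,C$ be its derivatives there with respect to $X_0,X_1,X_2$. The Jacobian of \eqref{eq:chain} has eigenvalues $A+B+C$ and $A$, the latter $n-1$ times. As in \cite{reluctant}, $X(\la)\sim\la^p$ means that $X(\la)/\la^p$ has a finite nonzero limit as $\la\downarrow0$.

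\begin{prop}\label{prop:chain}
For generic $G$ with $A=0$, system \eqref{eq:chain} has a smooth branch of steady states through the origin on which
\[
x_j(\la)-x_{n-1}(\la)\sim\la^{2^j},\qquad j=0,\dots,n-2 .
\]
\end{prop}

\begin{proof}
Assume that $B$, $B+C$ and $\partial_{X_0}^2G(0)$ are nonzero, and write $u=x_0$. Near the origin, $G(X,Y,u;\la)=0$ is equivalent to $Y=T(X,u,\la)$, where $T$ is smooth, $\partial_XT(0)=0$ and $\gamma:=\frac12\partial_X^2T(0)\ne0$. The last steady state equation says that $x_{n-1}$ is the unique small fixed point $z(u,\la)$ of $T(\cdot,u,\la)$. By Hadamard's lemma and the implicit function theorem,
\[
T(z+\xi,u,\la)-z=\Gamma(\xi,u,\la)\,\xi\,(\xi-\zeta(u,\la))
\]
with $\Gamma,\zeta$ smooth, $\Gamma(0)=\gamma$ and $\zeta(0)=0$. In terms of $\xi_j=x_j-z$, the steady state equations become
\begin{equation}\label{eq:rec}
\xi_{j+1}=\Gamma(\xi_j,u,\la)\,\xi_j\,(\xi_j-\zeta)\quad(0\le j\le n-2),\qquad \xi_{n-1}=0 .
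\end{equation}
Because $\partial_u(u-z)=1+C/B\neq0$ at the origin, we can use $(\xi_0,\la)$ as coordinates instead of $(u,\la)$. Write $\zeta=\alpha\xi_0+\beta\la+O(\|(\xi_0,\la)\|^2)$. The numbers $\alpha,\beta$ are rational functions of the $2$-jet of $G$. For $G=X_1-X_0(X_0-X_2+\la)$ we have $z=0$ and $\zeta=\xi_0-\la$. Hence $\alpha\beta\ne0$ generically.

The recursion \eqref{eq:rec} defines $\xi_1,\dots,\xi_{n-2}$ as functions of $(\xi_0,\la)$ that vanish to second order. The condition $\xi_{n-1}=0$ holds if $\xi_{n-2}=\zeta$, and this equation has a smooth solution $\xi_0=-(\beta/\alpha)\la+O(\la^2)$. Along it, \eqref{eq:rec} gives $\xi_{j+1}=O(\la)\xi_j$. For $j\le n-3$ it follows that $\zeta=\xi_{n-2}=O(\la)\xi_j$, and therefore $\xi_{j+1}=\gamma\xi_j^2(1+O(\la))$. As $\xi_0\sim\la$, this proves the proposition.
\end{proof}

This is a codimension one bifurcation. The synchronous branch $\xi_0=0$ is nondegenerate within the diagonal, and the critical eigenvalue crosses zero along it with nonzero speed, because $\beta\ne0$. Any small perturbation of $G$ therefore has a nearby bifurcation point of the same kind.

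The proof also reveals the cause of the reluctance. The chain responds to the effective parameter $\zeta$, and it amplifies $\xi_{n-2}=\zeta$ to $|\xi_0|\sim|\zeta|^{1/2^{n-2}}$. Without feedback, $\zeta$ is proportional to $\la$ and one sees amplification. With feedback, the amplified state acts on $\zeta$ and cancels the effect of $\la$ almost exactly. Then it is $\xi_0$ that is proportional to $\la$, and the same chain appears reluctant.

\section{Preliminaries}\label{sec:prelim}

We use the formalism of \cite{hyper,reluctant}. A \emph{hypernetwork} $\NN$ has finitely many nodes and hyperedges, each with a type. A hyperedge $h$ has a target node $t(h)$ and an ordered tuple $s(h)=(s_1(h),\dots,s_{k_h}(h))$ of source nodes, not necessarily distinct. Hyperedges of one type $\tau$ have the same order $k_h=k_\tau$, and their $l$-th sources have the same node type. Nodes of one type are targeted by equally many hyperedges of each type. The \emph{order} $k$ of $\NN$ is the largest $k_\tau$, and $\NN$ is \emph{dyadic} if $k=1$. We write $n$ for the number of nodes.

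Each node $v$ has a state $x_v\in\R$. As usual, every node influences itself through a self-loop of a reserved type, which we do not list. A map $f\colon\R^n\to\R^n$ is \emph{admissible} if
\[
f_v(x)=F_v\big(x_v,(x_{s(h)})_{t(h)=v}\big).
\]
Here the smooth \emph{response function} $F_v$ depends only on the type of $v$, and is invariant under permutations of hyperedges of the same type. We will use two kinds of admissible maps. Given a node type, a hyperedge type $\tau$ and polynomials $\phi,\phi_1,\dots,\phi_{k_\tau}$, they are
\begin{equation}\label{eq:tests}
g_v(x)=\phi(x_v)\qquad\text{and}\qquad g_v(x)=\sum_{\substack{t(h)=v\\ h\text{ of type }\tau}}\ \prod_{l=1}^{k_\tau}\phi_l(x_{s_l(h)})
\end{equation}
for $v$ of the given type, with $g_v=0$ for all other nodes.

All partitions $P$ of the nodes will refine the partition into types. We write $\one_b\in\R^n$ for the indicator vector of a set $b$ of nodes. The \emph{synchrony space} $\Syn_P$ is the span of the $\one_b$ with $b\in P$, and $y_b$ denotes the common value of $y\in\Syn_P$ on $b$. The partition is \emph{balanced} if, for every $\tau$ and all classes $b_1,\dots,b_{k_\tau}$, any two nodes in one class are targeted by equally many hyperedges of type $\tau$ with source in $b_1\times\dots\times b_{k_\tau}$. In that case every admissible map preserves $\Syn_P$, and $\Syn_P$ is called \emph{robust}. The partition into types is balanced, and so is the partition into single nodes.

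We study bifurcations from a steady state in which nodes of equal type are synchronous. After a translation this state is $x=0$, and the bifurcation occurs at $\la=0$. Fix a linear admissible map $L$. Let $\FF_L$ be the space of smooth one-parameter families $f(x;\la)$ of admissible maps with
\[
f(0;0)=0,\qquad D_xf(0;0)=L .
\]
It carries the $C^\infty$ topology of the response functions on a fixed compact neighbourhood of the origin. The Taylor polynomials $j^Nf$ of degree $N$ in $(x,\la)$ are again admissible, and they form an affine space $\PP_L^N=L+\GG^N$. The vector space $\GG^N$ contains $\la g$ for every admissible polynomial map $g$ of degree less than $N$. It also contains all homogeneous admissible polynomial maps of degree $2,\dots,N$.

\begin{defi}
A property holds for \emph{generic} $f\in\FF_L$ if there are an $N$ and a nonzero polynomial $Q$ on $\PP_L^N$ such that it holds whenever $Q(j^Nf)\ne0$. In particular, it then holds on an open and dense subset of $\FF_L$.
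\end{defi}

\begin{defi}
A number $p>0$ is a \emph{robust order} of $\NN$ if there are two nodes $v,w$ of the same type, a map $L$ and a nonempty open subset of $\FF_L$, every member of which has a branch of steady states $x(\la)\to0$ with $x_v(\la)-x_w(\la)\sim\la^p$. We let $R(n,k)$ be the supremum of all robust orders of hypernetworks with $n$ nodes and order at most $k$.
\end{defi}

\section{Bounds on synchrony breaking}\label{sec:main}

We put $\kappa=k+1$ if $k\le6$, and $\kappa=k$ if $k\ge7$.

\begin{thr}\label{thr:main}
Let $\NN$ be a hypernetwork of order $k$ with $n\ge2$ nodes, and let $L$ be any linear admissible map. For generic $f\in\FF_L$ there are a constant $c>0$ and a neighbourhood of the origin in which every steady state $(x,\la)\ne(0,0)$ has the following properties, where $\rho=\|(x,\la)\|$.
\begin{enumerate}
\item[(i)] We have $|\la|\ge c\rho^{2^n}$, and $D_xf(x;\la)$ is invertible. At most $2^n$ steady states in the neighbourhood have this value of $\la$.
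\item[(ii)] If $P$ is a balanced partition with $m$ classes, then
\[
x\in\Syn_P\qquad\text{or}\qquad \dist(x,\Syn_P)\ge c\,\rho^{\,n2^{m-1}} .
\]
\item[(iii)] If $v$ and $w$ are nodes of the same type, then
\[
x_v=x_w\qquad\text{or}\qquad |x_v-x_w|\ge c\,|\la|^{\,n\kappa^{n-2}} .
\]
Moreover, the partition of the nodes by type and state is balanced.
\end{enumerate}
\end{thr}

\begin{cor}\label{cor:main}
Every robust order $p$ of $\NN$ satisfies $2^{-n}\le p\le n\kappa^{n-2}$. For $n\ge3$ and all $k\ge1$,
\[
\max(k,2)^{n-2}\ \le\ R(n,k)\ \le\ n\,\kappa^{n-2}.
\]
\end{cor}

Indeed, every nonempty open subset of $\FF_L$ contains families to which the theorem applies. The lower bound on $R(n,k)$ comes from Proposition~\ref{prop:chain} and from Example~\ref{ex:hyper} below.

\begin{remk}
Part (ii) is optimal up to the factor $n$, for every $m<n$. The space $\{x_{m-1}=\dots=x_{n-1}\}$ is robust for \eqref{eq:chain} and has dimension $m$. The branch of Proposition~\ref{prop:chain} has $\rho\sim\la$, and its distance to this space is $\sim\la^{2^{m-1}}$. Since (ii) does not involve $k$, any higher order of tangency must be a tangency to a synchrony space that is not robust.
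\end{remk}

The proof sorts the gaps between the node states by size and bounds them one at a time. At each step the nodes form clusters. If the clusters form a balanced partition, we compare $f$ with a system of quadratic equations. If they do not, we use that the steady state equations are overdetermined.

Throughout, $N=2^nn(k+1)^n$ and $\GG=\GG^N$. We write $A\lesssim B$ or $A=O(B)$ for an inequality $|A|\le CB$ that holds near the origin, with $C$ independent of the point under consideration.

\begin{lem}\label{lem:bezout}
For generic $f\in\FF_L$ the following hold.
\begin{enumerate}
\item[(a)] The local algebra of $(x,\la)\mapsto(f(x;\la),\la)$ at the origin has dimension at most $2^n$, and $\|(x,\la)\|^{2^n}\lesssim\|f(x;\la)\|+|\la|$.
\item[(b)] If $P$ is balanced with $m$ classes, then for $y\in\Syn_P$,
\[
\|(y,\la)\|^{n2^{m-1}}\lesssim\|f(y;\la)\|+|\det D_xf(y;\la)| .
\]
\end{enumerate}
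\end{lem}

\begin{proof}
Let $\mathcal E$ be the ring of smooth germs at $0$ in variables $z$, with maximal ideal $\mm$. Let $I$ be the ideal generated by $h_1,\dots,h_r\in\mathcal E$, and suppose that
\begin{equation}\label{eq:colength}
\dim\mathcal E/(I+\mm^{\mu+1})\le\mu .
\end{equation}
The numbers $\dim\mathcal E/(I+\mm^j)$, for $j=0,\dots,\mu+1$, are nondecreasing, so two consecutive ones are equal. Nakayama's lemma then gives $\mm^\mu\subset I$. Hence $\dim\mathcal E/I\le\mu$ and $\|z\|^\mu\lesssim\sum|h_i(z)|$.

Condition \eqref{eq:colength} is a lower bound on the rank of a matrix whose entries are Taylor coefficients of the $h_i$ of order at most $\mu$. In (a) and (b), these entries are polynomials in $j^Nf$. So \eqref{eq:colength} holds for generic $f$ as soon as it holds for one element of $\PP_L^N$. We take
\[
f^0_v(x;\la)=(Lx)_v+x_v^2+\la ,
\]
which is admissible for every hypernetwork. For polynomial $h_i$ it suffices to check that $\dim\C[z]/(h_1,\dots,h_r)\le\mu$. By B\'ezout's theorem, if the number of polynomials equals the number of variables and their top degree parts have no common zero other than $0$, then this dimension is the product of the degrees.

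In (a) the top degree parts are the $x_v^2$ and $\la$, and we get $\mu=2^n$. In (b) the generators are the $m$ distinct components of $f^0(y;\la)$, together with $\det(L+2\diag y)$. We use the component of one class $a$ to eliminate $\la$. There remain $m$ polynomials in $m$ variables, with top degree parts $y_b^2-y_a^2$ for $b\ne a$, and $2^n\prod_vy_v$. Their only common zero is $y=0$, and we get $\mu=n2^{m-1}$.
\end{proof}

The next lemma is a quantitative form of the fact that $d+1$ generic equations in $d$ unknowns have no curve of solutions parametrised by $\la$. It remains informative at points where the available perturbations degenerate.

\begin{lem}\label{lem:over}
Let $h^0,\dots,h^r\colon\R^d\times\R\to\R^{d+1}$ be polynomial maps. For $\theta\in\R^r$ put $h_\theta=h^0+\sum_{i=1}^r\theta_ih^i$, and let
\[
\sigma(y,\la)=\min_{\|u\|=1}\ \max_{1\le i\le r}|u\cdot h^i(y,\la)| .
\]
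For every $\theta$ outside some algebraic hypersurface there is a $c>0$ such that $\|h_\theta(y,\la)\|\ge c\,\sigma(y,\la)$ whenever $\la\ne0$ and $\|(y,\la)\|\le c$.
\end{lem}

\begin{proof}
The set $B$ of those $\theta$ for which no such $c$ exists is semialgebraic, by the Tarski--Seidenberg theorem. It therefore suffices to show that $B$ has empty interior. Let $K\subset\R$ be the countable field generated by the coefficients of $h^0,\dots,h^r$. If $B$ had an interior point, it would contain a point $\theta$ whose coordinates are algebraically independent over $K$.

For this $\theta$, the origin lies in the closure of the semialgebraic set
\[
Z=\{(y,\la,c):\la\ne0,\ \|h_\theta(y,\la)\|<c\,\sigma(y,\la)\}.
\]
The curve selection lemma \cite{BCR} gives an analytic arc $(y(s),\la(s),c(s))$ that starts at the origin and lies in $Z$ for small $s>0$. After reparametrising, $\la(s)=\pm s^e$. Along the arc, $J=D_yh_\theta$ is a $(d+1)\times d$ matrix of convergent power series. Hence there is a convergent row vector $u(s)$ with $uJ=0$. Dividing by a power of $s$, we may assume that $u(0)\ne0$.

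As the $\theta_i$ are algebraically independent over $K$, there are derivations $\partial_i$ of the field $\R$ that vanish on $K$ and satisfy $\partial_i\theta_j=\delta_{ij}$. Applied coefficientwise, they become derivations of $\R[[s]]$ that annihilate $\la(s)$ and do not lower the order of a series. For $\omega(s)=h_\theta(y(s),\la(s))$, the chain rule gives
\[
\partial_i\omega=h^i(y,\la)+J\,\partial_iy,\qquad\text{so that}\qquad u\cdot h^i(y,\la)=u\cdot\partial_i\omega .
\]
Thus each convergent series $u\cdot h^i(y,\la)$ vanishes to at least the order of $\omega$. It follows that $\sigma\lesssim\|\omega\|$ along the arc. This contradicts $\|\omega\|<c(s)\sigma$, because $c(s)\to0$.
\end{proof}

We will bound $\sigma$ from below as follows. Call a vector \emph{attainable} at $(y,\la)$ if it equals $\sum_{i\ge1}\vartheta_ih^i(y,\la)$ with $\vartheta=O(1)$. If $\delta e$ is attainable for every standard basis vector $e$ of $\R^{d+1}$, then $\sigma\gtrsim|\delta|$.

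Now we define the clusters. Let $x\in\R^n$ be small, and let $m_0$ be the number of node types. List the nodes of each type in order of increasing state, and call the differences between consecutive states \emph{gaps}. There are $n-m_0$ gaps, which we label by size:
\[
1\ge d_{m_0}\ge d_{m_0+1}\ge\dots\ge d_{n-1}\ge0 .
\]
Ties are broken arbitrarily. For $m_0\le m\le n$, cutting the lists at the gaps $d_{m_0},\dots,d_{m-1}$ gives a partition $P_m$ with $m$ classes. We define $y^m\in\Syn_{P_m}$ by giving each node the state of the first node in its class, and we set
\[
D_m=d_{m_0}\cdots d_{m-1},\qquad D_{m_0}=1 .
\]
Note that $\|x-y^m\|\lesssim d_m$ for $m<n$. For each class $b\in P_m$ we also have
\begin{equation}\label{eq:lagrange}
\prod_{b'}|y^m_b-y^m_{b'}|\ge D_m ,
\end{equation}
where $b'$ runs over the other classes of the same type. This is because each factor is at least the gap that borders $b'$ on the side facing $b$, and these gaps are different members of the list $d_{m_0},\dots,d_{m-1}$.

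\begin{lem}\label{lem:unbalanced}
For generic $f\in\PP_L^N$ there is an $\epsilon>0$ with the following property. Let $(x,\la)$ be any point near the origin with $\la\ne0$, and suppose that $P_m$ is not balanced and $D_m>0$. Then:
\begin{enumerate}
\item[(a)] $\|f(y^m;\la)\|\gtrsim|\la|D_m^k$;
\item[(b)] if $k\ge2$ and $d_{m-1}\le\epsilon|\la|D_{m-1}^5$, then $\|f(y^m;\la)\|\gtrsim d_{m-1}^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P_{m_0}$ is balanced, $m>m_0$. There are only finitely many possibilities for the lists and for the order of the gaps, so we may fix these. Write
\[
P=P_m,\quad P'=P_{m-1},\quad y=y^m,\quad y'=y^{m-1},\quad D=D_{m-1}.
\]
Two classes $a,a'$ of $P$ are united in $P'$, where $a$ precedes $a'$. Then
\[
y=y'+\xi\one_{a'}\qquad\text{with}\qquad d_{m-1}\le\xi\le n\,d_{m-1}.
\]
We also regard $(y',\xi)$ as linear coordinates on $\Syn_P$.

\emph{Step 1: interpolation.} Call a polynomial in one variable \emph{bounded} if it has degree less than $n$ and coefficients $O(1)$. The coefficients may depend on $x$. If $g$ is built from bounded polynomials as in \eqref{eq:tests}, then $\la g$ is an $O(1)$ element of $\GG$. We need three kinds of bounded polynomials. In each case the identity is required for all nodes $v$ of the type of $b$:
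\begin{align*}
\phi_b(y_v)&=D_m\one_b(v)&&(b\in P),\\
\phi'_b(y'_v)&=D\,\one_b(v)&&(b\in P'),\\
\psi_b(y_v)&=D^2\one_b(v)&&(b\in P').
\end{align*}
By \eqref{eq:lagrange}, we can take for $\phi_b$ a multiple of $\prod_{b'}(X-y_{b'})$, where $b'$ runs over the other classes of $P$ of that type. The same construction for $P'$ gives $\phi_b'$. If $b\neq a\cup a'$, then $b$ is a class of $P$ as well. The product $\prod_{b'}|y_b-y_{b'}|$ over $P$ then differs from the one over $P'$ by at most one factor, $|y_b-y_{a'}|\ge D$. So it is at least $D^2$, and this gives $\psi_b$. Finally, $\psi_{a\cup a'}$ is $D^2$ minus the sum of the other $\psi_b$ of its type.

\emph{Step 2: proof of (a).} Choose nodes $v,w$ in one class of $P$ that violate the balance condition. For each hyperedge type $\tau$, define a multilinear form on $\Syn_P$ by
\[
\Lambda_\tau(z^1,\dots,z^{k_\tau})=\sum_{t(h)=v}\prod_lz^l_{s_l(h)}-\sum_{t(h)=w}\prod_lz^l_{s_l(h)},
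\]
where $h$ runs over hyperedges of type $\tau$. These forms are not all zero, and they take integer values on indicator vectors. The form $\Lambda_\tau$ sees only the entries of $z^l$ on one node type, namely that of the $l$-th sources.

Choose a node $v_b$ in each class $b\in P$. We apply Lemma~\ref{lem:over} to
\[
h(f)=\big((f_{v_b})_{b\in P},\ f_v-f_w\big)\colon\Syn_P\times\R\to\R^{m+1},
\]
which depends affinely on $f\in\PP_L^N$. Let $e_b$, for $b\in P$, and $e_*$ be the standard basis vectors of $\R^{m+1}$. The first kind of map in \eqref{eq:tests}, with $\phi=\phi_b$, shows that $\la D_me_b$ is attainable at $(y,\la)$.

Next, choose $\tau$ and classes $b_l\in P$ with $\Lambda:=\Lambda_\tau(\one_{b_1},\dots,\one_{b_{k_\tau}})\ne0$. The second kind of map in \eqref{eq:tests}, built from the $\phi_{b_l}$, shows that $\la D_m^{k_\tau}(\Lambda e_*+\sum_b n_be_b)$ is attainable, with integers $n_b=O(1)$. We can subtract the $e_b$-components, since $k_\tau\geq1$. Hence $\la D_m^ke_*$ is attainable, so $\sigma\gtrsim|\la|D_m^k$. As $\|f\|\gtrsim\|h(f)\|$, this proves (a).

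\emph{Step 3: the order of vanishing in $\xi$.} The vectors $\one_b$ with $b\in P'$, together with $\one_{a'}$, form a basis of $\Syn_P$. Among all $\tau$ and all tuples of basis vectors on which $\Lambda_\tau$ is nonzero, choose one in which $\one_{a'}$ occurs the least number of times. Call this number $j$, and from now on let $\Lambda$ be the value of $\Lambda_\tau$ on this tuple. Then $0\le j\le k_\tau\le k$.

We claim that for every polynomial admissible family $g$, the quotient
\[
H(g)=\xi^{-j}(g_v-g_w)
\]
is a polynomial on $\Syn_P\times\R$. For any polynomial $\phi$, the vector of values of $\phi$ at the entries of $y'+\xi\one_{a'}$ is a vector in $\Syn_{P'}$ plus a polynomial multiple of $\xi\one_{a'}$. By the minimality of $j$, the claim therefore holds for the second kind of map in \eqref{eq:tests}. A polynomial that is invariant under permutations of several tuples of variables is a polynomial in the sums, over these tuples, of monomials \cite{Weyl}. So $g_v$ and $g_w$ are the same polynomial in $\la$, the state of the node and sums as in \eqref{eq:tests}. The states of $v$ and $w$ agree on $\Syn_P$, and the sums agree modulo $\xi^j$. The claim follows.

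Let $g^*$ be the map of the second kind in \eqref{eq:tests} that is built from the chosen tuple, as follows. In each slot containing $\one_{a'}$ we use $X-y_a$, and in each slot containing $\one_b$ we use $\psi_b$. The values of $X-y_a$ at $y$ form the vector $\xi\one_{a'}$, modulo $\Syn_{P'}$. By the minimality of $j$ again,
\begin{equation}\label{eq:gstar}
H(g^*)(y)=\Lambda D^{2(k_\tau-j)},\qquad\text{so}\qquad |H(g^*)(y)|\ge D^{2(k-j)} .
\end{equation}

\emph{Step 4: proof of (b).} Now $\xi\le n\epsilon|\la|D^5$. We distinguish three cases.

Suppose that $j\le k-2$. We evaluate $h$ on $\la D_mg^*$ and subtract the $e_b$-components, which are $O(|\la|D_m)$. By \eqref{eq:gstar}, the vector $\la D_m\xi^jD^{2(k-j)}e_*$ is attainable. Since $D_m\gtrsim D\xi$, we obtain
\[
\|f(y;\la)\|\gtrsim|\la|D^5\cdot\xi^{j+1}\cdot(D^2)^{k-2-j}\gtrsim\xi\cdot\xi^{j+1}\cdot\xi^{k-2-j}=\xi^k .
\]

Suppose that $j=k-1$. Choose a node $v_b$ in each class of $P'$, and put
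\[
h'(f)=\big((f_{v_b})_{b\in P'},\ H(f)\big).
\]
We apply Lemma~\ref{lem:over} to the restriction of $h'(f)$ to $\Syn_{P'}\times\R$, which takes values in $\R^m$. The operator $H$ annihilates maps of the first kind in \eqref{eq:tests}. So the $\phi_b'$ show that $\la De_b$ is attainable at $(y',\la)$ for all $b\in P'$. By \eqref{eq:gstar}, $|H(g^*)(y')|\ge D^2-O(\xi)\ge D^2/2$ if $\epsilon$ is small. Evaluating $h'$ on $\la Dg^*$ and subtracting as before, we see that $\la D^3e_*$ is attainable. Hence
\[
|\la|D^3\lesssim\|h'(f)(y',\la)\|\lesssim\|h'(f)(y,\la)\|+\xi\lesssim\xi^{1-k}\|f(y;\la)\|+\xi .
\]
If $\epsilon$ is small, the last term can be absorbed on the left. This gives $\|f(y;\la)\|\gtrsim|\la|D^3\xi^{k-1}\gtrsim\xi^k$.

Finally, suppose that $j=k$. The value of $H(f)$ at the origin is an affine function of $f\in\PP_L^N$. The map $g$ of the second kind in \eqref{eq:tests} with all $\phi_l(X)=X$ has $H(g)=\Lambda\ne0$, and it lies in $\GG$ because $k\ge2$. So this affine function is not constant, and it is nonzero for generic $f$. Then $|f_v-f_w|=\xi^k|H(f)|\gtrsim\xi^k$ near the origin.

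Since $\xi\ge d_{m-1}$, this proves (b) in all cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Let $f\in\FF_L$ satisfy Lemma~\ref{lem:bezout}, and let $j^Nf$ satisfy Lemma~\ref{lem:unbalanced}. These are generic conditions. Let $(x,\la)\ne(0,0)$ be a steady state near the origin.

(i) Lemma~\ref{lem:bezout}(a) gives $\rho^{2^n}\lesssim|\la|$, so in particular $\la\neq0$. Lemma~\ref{lem:bezout}(b), for the partition into single nodes, shows that the Jacobian is invertible. A smooth germ $(\R^d,0)\to(\R^d,0)$ whose local algebra has dimension $\mu$ is at most $\mu$-to-one near the origin \cite[Chapter VII]{GG}. Applied to $(f,\la)$, this bounds the number of steady states by $2^n$.

(ii) Write $x=y+\eta$ with $y\in\Syn_P$ and $\eta\perp\Syn_P$, and assume that $\eta\ne0$. With $J=D_xf(y;\la)$ we have
\[
0=f(y;\la)+J\eta+O(\|\eta\|^2).
\]
In particular $f(y;\la)=O(\|\eta\|)$. Since $P$ is balanced, $\Syn_P$ contains $f(y;\la)$ and is invariant under $J$. The map that $J$ induces on $\R^n/\Syn_P$ therefore sends the unit vector $\eta/\|\eta\|$ to a vector of size $O(\|\eta\|)$. So its determinant is $O(\|\eta\|)$, and so is $\det J$. Lemma~\ref{lem:bezout}(b) now gives $\|(y,\la)\|^{n2^{m-1}}\lesssim\|\eta\|$. As $\rho\le\|(y,\la)\|+\|\eta\|$, this proves (ii).

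(iii) Put $r_m=n\kappa^{m-1}$. For $m_0\le m\le n-1$ we prove by induction on $m$ that
\begin{equation}\label{eq:claim}
d_m\gtrsim|\la|^{r_m}\qquad\text{if } d_m>0,\quad\text{and also if } D_m>0 \text{ and $P_m$ is not balanced.}
\end{equation}
In either situation all earlier gaps are positive. By induction they satisfy $d_i\gtrsim|\la|^{r_i}$.

If $P_m$ is balanced and $d_m>0$, then $x\notin\Syn_{P_m}$. By (ii),
\[
d_m\gtrsim\dist(x,\Syn_{P_m})\gtrsim|\la|^{n2^{m-1}}\ge|\la|^{r_m}.
\]

If $P_m$ is not balanced, we first show that
\begin{equation}\label{eq:lower}
\|j^Nf(y^m;\la)\|\gtrsim|\la|^{r_m}.
\end{equation}
For $k\le6$ this follows from Lemma~\ref{lem:unbalanced}(a), because $\kappa=k+1$ gives
\[
1+k(r_1+\dots+r_{m-1})=r_m-n+1\le r_m .
\]
Let $k\ge7$, so that $\kappa=k$. If $d_{m-1}\le\epsilon|\la|D_{m-1}^5$, then \eqref{eq:lower} follows from Lemma~\ref{lem:unbalanced}(b), because $kr_{m-1}=r_m$. Otherwise $D_m\gtrsim|\la|D_{m-1}^6$. Then Lemma~\ref{lem:unbalanced}(a) gives \eqref{eq:lower}, because
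\[
1+k+6k(r_1+\dots+r_{m-2})=1+k+\frac{6}{k-1}\,nk(k^{m-2}-1)\le 1+k-nk+r_m\le r_m .
\]
On the other hand, $f(x;\la)=0$ and $\|x-y^m\|\lesssim d_m$. Together with (i), this gives
\[
\|j^Nf(y^m;\la)\|\lesssim d_m+\rho^{N+1}\lesssim d_m+|\la|^{(N+1)/2^n}.
\]
Since $(N+1)/2^n>r_m$, comparison with \eqref{eq:lower} yields $d_m\gtrsim|\la|^{r_m}$. This proves \eqref{eq:claim}.

If $v,w$ have the same type and $x_v\ne x_w$, then $|x_v-x_w|$ is at least some positive gap. So $|x_v-x_w|\gtrsim|\la|^{r_{n-1}}$, as asserted. Finally, the partition by type and state is $P_n$ if all gaps are positive. Otherwise it is $P_m$, for the first $m$ with $d_m=0$. In that case $D_m>0$, and \eqref{eq:claim} shows that $P_m$ is balanced.
\end{proof}

\section{More examples}\label{sec:more}

Our first example completes the proof of Corollary~\ref{cor:main}. The augmented hypernetworks of \cite{reluctant} divide their hyperedges between two nodes according to the parity of a permutation. We use the parity of a binary word instead, which produces a $k$-th power from only two source nodes.

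\begin{ex}\label{ex:hyper}
Let $n\ge3$ and $k\ge2$, and take nodes $0,\dots,n-1$ of one type. For $1\le j\le n-2$, let $E_j$ and $O_j$ be the sets of tuples in $\{0,j\}^k$ in which $0$ occurs an even and an odd number of times, respectively. There are three types of hyperedges.
\begin{itemize}
\item Node $1$ receives an edge of the first type from itself. All other nodes receive such an edge from node $0$.
\item Every node receives an edge of the second type from node $0$.
\item Nodes $0$ and $1$ receive one hyperedge of order $k$ for each tuple in each of $O_1,\dots,O_{n-2}$. Node $j+1$ receives the same collection, except that $O_j$ is replaced by $E_j$.
\end{itemize}
Write the response function as $F(X,Y,Z,\mathbf X;\la)$. Here $X$ is the state of the node, $Y$ and $Z$ are the inputs of the first and second type, and $\mathbf X=(X_{h,l})$ lists the sources of the hyperedges of order $k$. Assume that $F=0$ and $\partial_XF+\partial_YF=0$ at the origin. With $\xi_j=x_j-x_0$ we have
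\begin{equation}\label{eq:hyper}
f_1-f_0=\xi_1H,\qquad f_{j+1}-f_0=\xi_{j+1}U_j+\xi_j^kC_j\quad(1\le j\le n-2),
\end{equation}
for smooth functions $H,U_j,C_j$ with $H(0)=0$.

To see the factor $\xi_j^k$, consider the difference between the values of $F$ with $E_j$ and with $O_j$, all other arguments being the same. In the $l$-th slot of the tuples in $E_j$ and $O_j$, replace $x_j$ by $x_0+\eta_l$. Changing the $l$-th letter is a bijection $E_j\to O_j$, so the difference vanishes when $\eta_l=0$. By Hadamard's lemma it is divisible by $\eta_1\cdots\eta_k$.

Now take
\[
F=-X+Y-Z+\la X-X^2+\sum_h\prod_{l=1}^kX_{h,l}.
\]
Then $f_0=-x_0+O(\rho^2)$, $H=\la-2x_0-\xi_1$, $U_j(0)=-1$ and $C_j=1$. By the implicit function theorem, the equations $f_0=0$, $H=0$ and $f_{j+1}=f_0$ define a smooth branch of steady states, with $\xi_1=\la+O(\la^2)$. On this branch \eqref{eq:hyper} gives $\xi_{j+1}=-\xi_j^kC_j/U_j$. Therefore
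\[
x_j(\la)-x_0(\la)\sim\la^{k^{j-1}},\qquad j=1,\dots,n-1 .
\]
The branch is asymptotically stable for $\la>0$. Indeed, $n-1$ eigenvalues of the Jacobian are close to $-1$, and the determinant is $(-1)^n\la+O(\la^2)$, so the remaining eigenvalue is negative.

These conclusions persist for all nearby $F$ that satisfy the two assumptions at the origin. Hence $k^{n-2}$ is a robust order. As in Section~\ref{sec:first}, the bifurcation has codimension one, since the critical eigenvalue crosses zero with nonzero speed along a nondegenerate synchronous branch.

For $n=3$ we obtain the order $k$. So three nodes suffice for arbitrarily high reluctance, whereas no dyadic network with three nodes has a robust order above $6$.
\end{ex}

Next we turn to the design problem for dyadic networks raised in \cite{reluctant}.

\begin{ex}\label{ex:design}
We show that every integer $p\ge1$ is a robust order, on a stable branch, of a dyadic network with at most $2+12\log_2p$ nodes.

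For $p=1$ take $\dot x_0=G(x_0,x_0;\la)$ and $\dot x_1=G(x_1,x_0;\la)$, with $G$ close to $-Y+\la X-X^2$ and with the same linear part. This gives a transcritical bifurcation with a stable branch on which $x_1-x_0\sim\la$.

Now suppose that a dyadic network has a robust stable branch on which $u_0-u_1\sim\la^p$ and $u_0'-u_1'\sim\la^{p'}$, for two pairs of node states that may coincide. We add four nodes $z_{ij}$, with $i,j\in\{0,1\}$, of one new type, and two nodes $y_0,y_1$ of another. They are coupled by edges of three new types, according to
\[
\dot z_{ij}=G_1(z_{ij},u_i,u_j';\la),\qquad
\dot y_0=G_2(y_0,z_{00},z_{11};\la),\qquad
\dot y_1=G_2(y_1,z_{01},z_{10};\la).
\]
The two inputs of $G_2$ have the same type, so $G_2$ is symmetric in them. Take $G_1$ close to $-z+uu'$ and $G_2$ close to $-y+z+z'$, both zero at the origin.

The implicit function theorem expresses the steady values of $y_0,y_1$ as smooth functions of $(u_0,u_1,u_0',u_1',\la)$. By the symmetry of $G_2$, these functions agree when $u_0=u_1$ and when $u_0'=u_1'$. Hence
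\[
y_0-y_1=(u_0-u_1)(u_0'-u_1')\,C,
\]
with $C$ smooth. For the two model functions $C=1$, so $C(0)\ne0$ for all nearby ones. Thus $y_0-y_1\sim\la^{p+p'}$. The extended branch is stable, because the Jacobian is block triangular and its new diagonal entries are negative.

Using its binary expansion, any $p$ is reached from $1$ in at most $2\log_2p$ additions, and each addition costs six nodes. Conversely, Corollary~\ref{cor:main} forces $n2^{n-2}\ge p$. The least number of nodes of a dyadic network with robust order $p$ is therefore $\Theta(\log p)$.
\end{ex}

\begin{ex}
Dyadic networks also show that Theorem~\ref{thr:main}(i) is close to optimal. A network of $n$ identical uncoupled nodes has $2^n$ steady states on one side of a generic saddle-node. Chain \eqref{eq:chain} without its feedback argument generically has a branch that grows like $\la^{1/2^{n-2}}$, see \cite{RS,amplified}. By the theorem, no hypernetwork of any order with $n$ nodes can robustly improve this exponent by more than a factor of four.
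\end{ex}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thr:main} distinguishes two sources of reluctant synchrony breaking. Near a robust synchrony space, reluctance requires a nearly singular Jacobian. How singular it can be is limited by the term $x_v^2$, which every network admits. This explains why the resulting bound grows like $2^n$ at every order of interaction. Section~\ref{sec:first} shows that amplification combined with feedback essentially attains it. Near a synchrony space that is not robust, reluctance can arise from cancellations between the inputs of different nodes. Here the order of the hyperedges matters, and each node can multiply the order of separation by $k$.

In \cite{reluctant}, reluctance is interpreted as a form of homeostasis, in which the difference between two nodes is insensitive to a parameter. Our results give the price of this insensitivity. For large $p$, reaching order $p$ with interactions of a fixed order $k$ takes a number of nodes proportional to $\log p$. For $k=1$ and $k\ge7$, the constant of proportionality is asymptotically at least $1/\log\max(k,2)$, and our examples attain it along the powers of $\max(k,2)$.

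Some questions remain open. We do not know whether the factor $n$ in \eqref{eq:intro} is needed. For $2\le k\le6$ we have only located the exponential growth rate of $R(n,k)$ between $k$ and $k+1$. We expect it to be $k$. In that case hyperedges of order two would give the same growth rate as ordinary edges, and the exponential advantage would begin at order three. Finally, like the main theorem of \cite{reluctant}, our results concern nodes with one-dimensional phase spaces. It would be interesting to know whether the bounds can be made independent of that dimension when the bifurcation has codimension one.

\end{document}
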